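\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\bS}{\mathbf{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}

\begin{document}
\title[Ergodic sums are random walks up to a coboundary]{Heavy-tailed ergodic sums are random walks\\ up to a coboundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A50, 37A20, 37D25, 60F17, 60G51}
\keywords{Invariance principle, coboundary, L\'evy process, stable law, Gibbs-Markov map, Young tower}

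\begin{abstract}
Consider a tower over a Gibbs-Markov system with height in $L^r$, $r>1$, and a suitably centered $d$-dimensional observable whose induced version is locally Lipschitz and lies in $L^p$. We show that if $1/p+1/r<3/2$, then on an extension the observable is the sum of an iid sequence and a coboundary. Its ergodic sums thus differ from a random walk by an error which is bounded in probability. Regular variation is not assumed, and the constant $3/2$ is optimal. The critical exponents are $p=2/3$ for Gibbs-Markov maps and $r=4/3$ for H\"older observables on Young towers. In the domain of attraction of a stable law the conclusion holds for every index, with an explicit random walk. Applications concern intermittent maps and the Lorentz gas with infinite horizon.
\end{abstract}
\maketitle

\section{Introduction}

Limit theorems for a chaotic probability preserving map $T$ compare the ergodic sums $\bS_n(v):=\sum_{k<n}v\circ T^k$ of an observable $v$ with sums of independent variables. Gordin's classical decomposition \cite{Gor} goes part of the way by writing $v$ as a martingale difference plus a coboundary. We ask whether, possibly on an extension of the system, one can have
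\begin{equation}\label{Eq_Main}
v=g+u\circ T-u\qquad\text{with }(g\circ T^k)_{k\ge0}\text{ iid.}
\end{equation}
In that case $\bS_n(v)$ is a random walk plus the error $u\circ T^n-u$, whose laws form a tight family. The two processes then have the same limit laws under every normalization $B_n\to\infty$ and along every subsequence. Our interest is in the situation where $\bS_n(v)$ is governed by heavy tails.

Much is known at the scale $B_n$. For Gibbs-Markov maps, stable limit theorems go back to \cite{AD}. Gou\"ezel \cite{G2} showed that the ergodic sums of a mildly regular observable with infinite variance have a limit law exactly when the corresponding iid sums do. Functional versions are proved in \cite{Ty}, \cite{CFKM} and, for every index and dimension, by Kocheim, P\"uhringer and Zweim\"uller \cite{KPZ}, whose paper is our starting point. For intermittent maps see \cite{G1}, \cite{MZ}. Almost sure invariance principles give errors smaller than $B_n$ (see \cite{KMT}, \cite{MN}, \cite{Ko}, \cite{LW} for Gaussian limits and \cite{St}, \cite{BDDP} for stable ones), but their bounds grow with $n$.

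Some older results are closer in spirit to \eqref{Eq_Main}. Hal\'asz and Major \cite{HM} showed that a random walk observed with bounded errors need not determine its step law. Isomorphism theorems for recurrent lattice walks with enough moments are proved in \cite{AK}, \cite{ALP}. Zweim\"uller \cite{Z} and Korepanov \cite{Ko} cut orbits into independent pieces. These pieces have random lengths, whereas \eqref{Eq_Main} allows no change of time.

Our main result, Theorem \ref{T_Main}, establishes \eqref{Eq_Main} on towers over Gibbs-Markov systems whenever the height is in $L^r$, the induced observable is in $L^p$, and
\begin{equation}\label{Eq_Threshold}
\frac1p+\frac1r<\frac32 .
\end{equation}
The tails may be arbitrarily irregular, and no limit law needs to exist. Theorem \ref{T_Sharp} gives counterexamples whenever $1/p+1/r>3/2$. For Gibbs-Markov maps the threshold is therefore $p=2/3$, and for H\"older observables on Young towers it is $r=4/3$. The obstruction disappears for regularly varying tails. Theorem \ref{T_Stable} proves \eqref{Eq_Main} in every stable domain of attraction and identifies the law of $g$. In particular, every observable covered by the functional limit theorem of \cite{KPZ} is cohomologous to independent copies of itself.

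The last section contains two applications. Superdiffusive sums for intermittent maps and the displacement of the Lorentz gas with infinite horizon are random walks up to a coboundary. And the asymptotic independence of excursion processes found in \cite{KPZ} is exact independence up to a coboundary.

The proof has two parts. We first construct a single L\'evy process whose marginals match those of $\bS_m(v)$ to a precision better than $\sqrt m$. This is where \eqref{Eq_Threshold} enters. We then turn this information on marginals into a coupling of paths. That step borrows the dyadic scheme of \cite{KMT}, with maximal couplings in place of quantile transforms, and uses an entropy estimate of the kind familiar from relative Ornstein theory \cite{Th}.

\section{Background and Main results}

All probability spaces are standard.

\medskip\noindent\textbf{Gibbs-Markov systems and towers.}
We use the conventions of \cite{KPZ}. Throughout, $(X,\mathcal A,\mu,T,\xi)$ is a mixing probability preserving Gibbs-Markov system. Thus $\xi$ is a countable generating Markov partition, $T$ is invertible on each $Z\in\xi$, and $\inf_Z\mu(TZ)>0$. The logarithms of the Jacobians of the inverse branches are uniformly Lipschitz for the metric $\theta^{s(x,y)}$, where $\theta\in(0,1)$ and $s$ is the separation time. Such systems are $\psi$-mixing \cite{AD}, and bounded distortion gives
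\begin{equation}\label{Eq_Dist}
\mu(Z\cap T^{-k}E)\le C\mu(Z)\mu(E)\qquad\text{for }Z\in\xi,\ E\in\mathcal A,\ k\ge1 .
\end{equation}

Let $\varphi:X\to\{1,2,\dots\}$ be $\xi$-measurable with $\bar\varphi:=\int\varphi\,d\mu<\infty$. On the \emph{tower} $\Delta:=\{(x,l):0\le l<\varphi(x)\}$, the map $T_\Delta$ moves a point up by one level, and from the top level to $(Tx,0)$. It preserves the ergodic probability $\mu_\Delta$ which equals $\mu/\bar\varphi$ on each level. An observable $v:\Delta\to\R^d$ has the \emph{induced version} $f(x):=\sum_{l<\varphi(x)}v(x,l)$. The choice $\varphi\equiv1$ gives back $T$ and $v=f$.

Let $\vartheta_f$ be the function whose value on $Z\in\xi$ is the Lipschitz constant of $f|_Z$. Our only regularity assumption is that of \cite{G2},
\begin{equation}\label{Eq_Reg}
\int\vartheta_f^{\,\eta}\,d\mu<\infty\qquad\text{for some }\eta>0 .
\end{equation}

\medskip\noindent\textbf{Cohomology.}
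An observable is \emph{cohomologous to an iid sequence} (with law $\rho$) if its lift to some ergodic probability preserving extension satisfies \eqref{Eq_Main} for measurable $g,u$ (with $g$ of law $\rho$). Two stationary sequences $\sX,\sY$ indexed by $\Z$ are \emph{cohomologous} if they can be realized as components of a stationary sequence $(\sX,\sY,\sU)$ with
\begin{equation}\label{Eq_Coh}
\sX_k-\sY_k=\sU_{k+1}-\sU_k\qquad\text{for }k\in\Z .
\end{equation}
This is an equivalence relation, and it is preserved when both sequences are reversed in time. An observable of an ergodic system is cohomologous to an iid sequence iff the stationary sequence it generates is. (Join the system to $(\sX,\sY,\sU)$ over $\sX$ and take an ergodic component.)

\medskip\noindent\textbf{The decomposition and its threshold.}
We allow $r=\infty$, with $1/r=0$.

\begin{theorem}[\textbf{Ergodic sums are random walks up to a coboundary}]\label{T_Main}
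Let $v:\Delta\to\R^d$ satisfy \eqref{Eq_Reg}. Suppose that $\varphi\in L^r(\mu)$ and $f\in L^p(\mu)$, where $r>1$ and $1/p+1/r<3/2$. If $p>r$, suppose also that $\int f\,d\mu=0$. Then $v$ is cohomologous to an iid sequence with an infinitely divisible law. In other words, an extension carries a function $u$ and the values $L_n$ of a L\'evy process at integer times, such that
\[
\bS_n(v)=L_n+u\circ T_\Delta^n-u\qquad\text{for all }n\ge0 .
\]
\end{theorem}

For $\varphi\equiv1$ this covers all $f\in L^p$, $p>2/3$, which satisfy \eqref{Eq_Reg}. H\"older observables of nonuniformly expanding maps modelled by Young towers \cite{Y} satisfy $|f|+\vartheta_f\le C\varphi$, so they are covered as soon as $r>4/3$.

\begin{theorem}[\textbf{The threshold is sharp}]\label{T_Sharp}
Let $p>0$ and $r>1$ satisfy $1/p+1/r>3/2$. There are a tower over a Bernoulli shift with $\varphi\in L^r$ and a real observable $v$, constant on each column, with $f\in L^p$ (centered if $p>1$), such that $v$ is not cohomologous to any iid sequence. If $p=r$, then $v$ can be taken bounded. If $p<2/3$, there is also an example with $\varphi\equiv1$ and $\vartheta_f=0$ over a mixing Gibbs-Markov system.
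\end{theorem}

\noindent\textbf{Stable domains of attraction.}
A law on $\R^d$ is \emph{full} if no affine hyperplane carries it.

\begin{theorem}[\textbf{The stable case}]\label{T_Stable}
Let $v:\Delta\to\R^d$ satisfy \eqref{Eq_Reg}, and let $\varphi\in L^r(\mu)$ for some $r>1$. Suppose that $Q:=\mu\circ f^{-1}$ is in the domain of attraction of a full $\alpha$-stable law, $\alpha\in(0,2)$. If $\alpha>1$ and $\varphi\not\equiv1$, suppose that $\int f\,d\mu=0$. Then $v$ is cohomologous to an iid sequence with each of the following laws:
\begin{enumerate}
\item[a)] the compound Poisson law with intensity measure $Q/\bar\varphi$;
\item[b)] the law $Q$, if $\varphi\equiv1$;
\item[c)] the law of $\mathsf S_{1/\bar\varphi}$, if $\mathsf S$ is an $\alpha$-stable L\'evy process and, under some coupling, $f-\mathsf S_1$ lies in $L^s$ for some $s>\alpha$ and is centered in case $\alpha\ge1$.
\end{enumerate}
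\end{theorem}

\begin{remark}\label{R_Tails}
Let $d=1$ and $\mu(\pm f>t)=c_\pm t^{-\alpha}+O(t^{-\beta})$ with $\beta>\alpha$ and $c_++c_->0$. Stable laws have tails of the same form, so the quantile coupling and a suitable shift verify the condition in c). For the Gauss map it follows that the sum of the first $n$ continued fraction digits equals $\mathsf S_n+u\circ T^n-u$, with $\mathsf S$ a $1$-stable L\'evy process.
\end{remark}

\begin{remark}
Under \eqref{Eq_Main}, the map $(x,y)\mapsto(x,y-u(x))$ conjugates the skew products defined by $v$ and by $g$ over the extension. The $\R^d$-extension by $v$ therefore has a common extension with a random walk, and one is recurrent iff the other is.
\end{remark}

\begin{remark}
We give no bound on $\max_{k\le n}|u\circ T_\Delta^k|$, so our results do not contain almost sure rates or $\mathcal J_1$-tightness. The latter can fail under the assumptions of Theorem \ref{T_Stable}, see \cite{MZ}. We leave open the boundary case $1/p+1/r=3/2$.
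\end{remark}

\section{Preparations and Approximation of Marginals}

The letters $C,K$ denote large constants and $c$ a small positive one. They may change from line to line. For random vectors, or their laws, put
\[
\dd_s(U,U'):=\inf\E\big[1\wedge s^{-1}|U-U'|\big]\quad(s>0),\qquad \dd_0(U,U'):=\inf\Pr[U\ne U'],
\]
with infima over all couplings. These are metrics on laws, $\dd_0$ is the total variation distance, and $\dd_s\le\dd_0$. We write $H$ for entropy and $I$ for mutual information. We shall use the inequality $\E|\sum U_i|^s\le C\sum\E|U_i|^s$ for independent centered $U_i$ and $1\le s\le2$, see \cite{BE}.

\medskip\noindent\textbf{Two estimates for independent sums.}

\begin{lemma}[\textbf{Lindeberg's estimate}]\label{L_Lind}
Let $U=\sum U_i$ with independent centered $U_i$, and let $G$ be centered Gaussian with the covariance of $U$. Then $\dd_s(U,G)\le C\beta^{1/3}/s$, where $\beta:=\sum\E|U_i|^3$. For centered infinitely divisible $U$ one can take for $\beta$ the third absolute moment of the L\'evy measure.
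\end{lemma}

\begin{proof}
Mollify a $1$-Lipschitz test function at scale $\delta$ and replace the summands by Gaussian ones, one at a time. The total error is at most $C(\delta+\beta\delta^{-2})$. Take $\delta=\beta^{1/3}$ and use Kantorovich duality. For the second assertion, split $U$ into $n$ iid summands and let $n\to\infty$.
\end{proof}

The next lemma uses entropy growth to bound total variation, as in \cite{BDKY}.

\begin{lemma}[\textbf{Absorbing a short symmetrized increment}]\label{L_Absorb}
Let $L,L',L''$ be independent copies of a L\'evy process. Suppose that $L_1$ has covariance $\Gamma$ and that its Gaussian part has covariance at least $\lambda\,\mathrm{Id}$, $\lambda>0$. Then for $0<s\le t/2$,
\[
\dd_0(L_t+L'_s-L''_s,\,L_t)\le C_d\big((s/t)\log(2\tr\Gamma/\lambda)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The differential entropy $H(t)$ of the law $\rho_t$ of $L_t$ is nondecreasing and lies between $\frac d2\log(2\pi e\lambda t)$ and $\frac d2\log(2\pi et\tr\Gamma)$. By the data processing inequality,
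\[
i(t):=H(t+s)-H(t)=I(L'_s;L_t+L'_s)
\]
is nonincreasing. Hence $\lfloor t/2s\rfloor\,i(t)\le H(t)-H(t/2)\le\frac d2\log(2\tr\Gamma/\lambda)$. Pinsker's inequality gives $\E\,\dd_0(\delta_{L'_s}*\rho_t,\rho_{t+s})\le i(t)^{1/2}$, and the same holds for $L''_s$. The triangle inequality and translation invariance of $\dd_0$ finish the proof.
\end{proof}

\noindent\textbf{Regeneration.}
Identify $X$ with its symbolic model. Fix $Y\in\xi$ and put $\nu:=\mu(\,\cdot\,|Y)$. A \emph{word} $w$ is a finite concatenation of first return loops at $Y$, and $|w|$ is its number of symbols.

\begin{lemma}[\textbf{Independent words}]\label{L_Words}
Assume \eqref{Eq_Reg}. There are iid random words $w_1,w_2,\dots$ such that $x:=w_1w_2\cdots$ has law $\nu$, all moments of $|w_1|$ are finite, and
\begin{equation}\label{Eq_F}
F:=\bS_{|w_1|}(f)(x)=\Phi(w_1)+h+\chi\circ\sigma-\chi .
\end{equation}
Here $\sigma$ shifts the sequence of words, and $h,\chi$ are bounded functions of that sequence. The function $h$ varies by $O(\theta^s)$ when $w_1,\dots,w_s$ are fixed, and
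\begin{equation}\label{Eq_h}
\E[h\,|\,w_1]=0=\E[h\,|\,w_2,w_3,\dots].
\end{equation}
\end{lemma}

\begin{proof}
\textbf{(i)} The first return map of $Y$ is Gibbs-Markov with full branches. By $\psi$-mixing its return time has an exponential moment. For such maps, \cite[Lemma 3.1]{Ko} (see also \cite[Theorem 2]{Z}) provides a probability $(p_w)$ on words, under which $|w|$ has an exponential moment, such that $\nu=\sum_wp_w\nu_w$. Here $\nu_w$ is the image of $\nu$ under $x\mapsto wx$. Iterating this identity shows that an infinite concatenation of independent words has law $\nu$.

The Lipschitz constant $l(w)$ of $x\mapsto\bS_{|w|}(f)(wx)$ on $Y$ is at most the value of $\bS_{|w|}(\vartheta_f)$ on the cylinder $w$. For $\psi\ge0$ we have $\bS_{|w_1|}(\psi)^s\le\sum_k|w_1|^s1_{\{|w_1|>k\}}\psi^s\circ T^k$. Since $\nu\le C\mu$, H\"older's inequality yields
\begin{equation}\label{Eq_Holder}
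\|\bS_{|w_1|}(\psi)(x)\|_s\le C_{s,s'}\|\psi\|_{L^{s'}(\mu)}\qquad\text{for }0<s<s'.
\end{equation}
So $\E\,l(w_1)^s<\infty$ for some $s\le1$. The Lipschitz constant for $w_1\cdots w_k$ is at most $l_k:=\sum_{i\le k}\theta^{k-i}l(w_i)$, and $l_k^s\le\theta^sl_{k-1}^s+l(w_k)^s$. By this geometric drift, the first $k\ge1$ with $l_k\le K$ has an exponential tail if $K$ is large. Merge the words up to this stopping time into one word, and repeat. The new words are iid, their lengths have all moments, and $l(w)\le K$. Estimate \eqref{Eq_Holder} holds for them too.

\textbf{(ii)} Now $h_0:=F-\E[F|w_1]$ is bounded, centered and Lipschitz. Let $\mathcal P$ be the transfer operator of $\sigma$. The series $\chi:=\sum_{k\ge1}\mathcal P^kh_0$ converges in the Lipschitz norm, and $M:=h_0+\chi-\chi\circ\sigma$ satisfies $\mathcal PM=0$. Put $h:=M-\E[M|w_1]$ and $\Phi:=\E[F+M|w_1]$.
\end{proof}

Let $\tau(w_1):=\bS_{|w_1|}(\varphi)(x)$ and $\bar\tau:=\E\tau$. The tower of height $\tau$ over $\sigma$ is an extension of $\Delta$. Indeed, the image of its invariant probability is invariant and absolutely continuous, hence equal to $\mu_\Delta$. In the same way,
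\begin{equation}\label{Eq_Kac}
\E\,\bS_{|w_1|}(\psi)(x)=\E|w_1|\int\psi\,d\mu\qquad\text{for }\psi\in L^1(\mu).
\end{equation}
Observables on a tower are cohomologous if their induced versions are. By \eqref{Eq_F}, and after reversing time, we may therefore replace $v$ by the following stationary sequence $\sX$.

The time axis $\Z$ is tiled by consecutive intervals of lengths $\tau_i:=\tau(w_i)$, $i\in\Z$. The words are independent, and $w_0$ is size-biased by $\tau$. Interval number $0$ covers the point $-1$ at a uniformly chosen position. At the last point $k$ of interval $i$ we have
\[
\sX_k=\Phi_i+h_i,\qquad\text{where }\Phi_i:=\Phi(w_i),\quad h_i:=h(w_i,w_{i-1},\dots),
\]
and $\sX_k=0$ elsewhere. Let $J$ be the number of nonnegative points of interval $0$, and let $\mathcal F$ be generated by $J$ and $(w_i)_{i\le0}$. Then $(\sX_k)_{k<0}$ is $\mathcal F$-measurable. With $N(t):=\max\{n\ge0:\tau_1+\dots+\tau_n\le t\}$ we have, for $m\ge J$,
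\begin{equation}\label{Eq_Model}
S_m:=\sum_{k=0}^{m-1}\sX_k=1_{\{J\ge1\}}(\Phi_0+h_0)+\sum_{i=1}^{N(m-J)}(\Phi_i+h_i).
\end{equation}

Suppose that $\varphi\in L^r$, $f\in L^p$, $1/r<a<1$ and $b>1/p$. By \eqref{Eq_Holder},
\begin{equation}\label{Eq_Lambda}
\Lambda:=\max(\tau^{1/a},|\Phi|^{1/b})\quad\text{is integrable.}
\end{equation}
Thus $\sX_0$ has a finite moment of positive order. Moreover, uniformly in $0\le t\le m$,
\begin{equation}\label{Eq_Ren}
\Pr[\Lambda(w_0)>y]\le Cy^{a-1}\qquad\text{and}\qquad\Pr\big[|N(t)-t/\bar\tau|>m^{1-c}\big]\le Cm^{-c},
\end{equation}
the second bound coming from \cite{BE}. The martingale differences $h_i$ can be traded for independent noise.

\begin{lemma}[\textbf{Removing the memory}]\label{L_Memory}
Let $\zeta_i$ be iid centered Gaussian vectors, independent of the words, with the covariance $\Gamma$ of $h$. Conditionally on $\mathcal F$, uniformly in the conditioning and in $m/2\le t\le m$,
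\[
\dd_{\sqrt m}\Big(\sum_{i=1}^{N(t)}(\Phi_i+h_i),\ \sum_{i=1}^{N(t)}(\Phi_i+\zeta_i)\Big)\le Cm^{-c}.
\]
\end{lemma}

\begin{proof}
Put $\ell:=\lfloor m^{1/10}\rfloor$ and $s:=\lceil\log^2m\rceil$. By \eqref{Eq_Ren} there is a multiple $n$ of $\ell$ such that $n\le N(t)\le n+3m^{1-c}$ with probability $1-O(m^{-c})$. By Doob's inequality we may sum the $h_i$ and the $\zeta_i$ up to $n$ instead of $N(t)$.

Cut $\{1,\dots,n\}$ into blocks of length $\ell$. Discard the first $s$ of the $h_i$ in each block. By orthogonality the discarded sum has second moment $O(ms/\ell)$. Replace the remaining $h_i$ by $\hat h(w_i,\dots,w_{i-s+1})$, where $\hat h:=\E[h|w_1,\dots,w_s]$. This costs $O(m\theta^s)$ and leaves iid centered block sums $\Xi_j$ with $|\Xi_j|\le C\ell$ and covariance $\ell\Gamma+O(s)$.

Let $\mathcal M$ be generated by the unordered collection of words in each block and by $(w_i)_{i>n}$. The event $\{N(t)\ge n\}$ belongs to $\mathcal M$, and on it $\sum_{i\le N(t)}\Phi_i$ is $\mathcal M$-measurable. Given $\mathcal M$, the blocks are independently and uniformly permuted. The conditional mean of a term $\hat h$ is therefore its average over all ordered $s$-tuples of distinct positions in the block. By \eqref{Eq_h}, two tuples which share at most one position give orthogonal terms. The other pairs of tuples form a fraction $O(s^4/\ell^2)$. Hence $\|\E[\Xi_j|\mathcal M]\|_2\le Cs^2$, and the sum of these iid centered variables is negligible.

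Given $\mathcal M$, apply Lemma \ref{L_Lind} to the $\Xi_j-\E[\Xi_j|\mathcal M]$, with $\beta\le Cm\ell^2$. Their conditional covariances are iid matrices of size $O(\ell^2)$ and mean $\ell\Gamma+O(s^4)$. Their sum $\hat\Gamma$ thus satisfies $\E\|\hat\Gamma-n\Gamma\|\le Cm^{1-c}$. Since $\|\hat\Gamma^{1/2}-(n\Gamma)^{1/2}\|\le\|\hat\Gamma-n\Gamma\|^{1/2}$, we can replace $\sum\Xi_j$ by a Gaussian vector with covariance $n\Gamma$ which is independent of $\mathcal M$. This is the assertion.
\end{proof}

\noindent\textbf{Construction of the L\'evy process.}
A word of duration $\tau$ suspends the rest of the motion for that time, which a L\'evy process cannot do. We imitate this effect by a jump which subtracts an independent copy of the missing motion. This creates too much variance, and a small linear map removes the excess. For words of frequency $2^{-k}$ the correction has size $2^{k(a+b-3/2)}$.

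\begin{proposition}[\textbf{Approximation of marginals}]\label{P_Levy}
Let $(\tau_i,\Phi_i)$ be iid in $\{1,2,\dots\}\times\R^d$ and satisfy \eqref{Eq_Lambda}, where $0<a<1$, $b>1/2$ and $1<a+b<3/2$. If $b<1$, let $\E\Phi=0$. Assume that there is no $e\ne0$ for which $e\cdot\Phi/\tau$ is a.s.\ constant. Put $Z_t:=\sum_{i=1}^{N(t)}\Phi_i$. Then there is a L\'evy process $L$, with nondegenerate Gaussian part and a finite moment of positive order, such that
\[
\sup_{0\le t\le m}\dd_{\sqrt m}(Z_t,L_t)\le Cm^{-c}.
\]
\end{proposition}

\begin{proof}
\textbf{(i)} Let $A_k:=\{\Lambda\le2^k\}$ and $I_k:=A_k\setminus A_{k-1}$. For large $k$ put $q_k:=\Pr[I_k]$, $t_k:=\E[\tau;A_k]$, and
\[
\varepsilon_k:=\frac{\E[\tau;I_k]}{t_k},\qquad V_k:=\frac{\E[\Phi;A_k]}{t_k},\qquad\Gamma_k:=\frac{\E[(\Phi-\tau V_k)^{\otimes2};A_k]}{t_k}.
\]
Integrability of $\Lambda$, together with $\E\Phi=0$ in case $b<1$, gives
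\begin{equation}\label{Eq_Bounds}
\begin{gathered}
q_k\le C2^{-k},\qquad\varepsilon_k\le C2^{k(a-1)},\qquad|V_k|\le C2^{k(b-1)},\\
\E[\tau^2;A_k]\le C2^{ka},\qquad\E[\tau|\Phi|;A_k]\le C2^{k(a+b-1)},\qquad\tr\Gamma_k\le C2^{k(2b-1)}.
\end{gathered}
\end{equation}
The quadratic forms $(e,z)\mapsto\E[(e\cdot\Phi-z\tau)^2;A_k]$ increase with $k$, and their kernels decrease to $\{0\}$. Hence there is $\lambda>0$ with $\Gamma_k\ge2\lambda\,\mathrm{Id}$ for all large $k$.

Define $Z^{(k)}$ like $Z$, after deleting all pairs outside $A_k$. All processes are set to $0$ at negative times. Given $t\ge0$, put $s:=t/t_k$. Let $\Pi$ be a Poisson configuration of pairs with intensity $s\Pr|_{I_k}$, independent of everything else. Let $n$ be the number of its points and $(D,\Sigma)$ their sum.

\textbf{(ii)} We claim that, uniformly in $t\ge0$,
\begin{equation}\label{Eq_StepZ}
\dd_0\big(Z^{(k)}_t,\ Z^{(k-1)}_{t-D}+\Sigma\big)\le C2^{-ck}.
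\end{equation}
If $t\le2^{k(1+a)/2}$, then with probability $1-O(tq_k)$ no pair from $I_k$ affects either side. So let $t$ be larger.

Let the pairs in $A_k$ arrive as a Poisson process of intensity $\Pr|_{A_k}$ on an auxiliary clock. Let $\ell(y)$ be the total duration of the pairs from $A_{k-1}$ up to clock time $y$, and put $y(t'):=\inf\{y:\ell(y)>t'\}$. Consider the event that the first pair which takes the total duration beyond $t$ belongs to $A_{k-1}$, and is preceded by a given collection of pairs from $I_k$, with data $(n,D,\Sigma)$. This happens iff $D\le t$ and that collection is exactly what has arrived from $I_k$ by clock time $y(t-D)$. On this event $Z^{(k)}_t=Z^{(k-1)}_{t-D}+\Sigma$.

Given the pairs from $A_{k-1}$, the resulting subprobability on collections has density
\[
\varrho=1_{\{D\le t\}}(1+x)^ne^{-q_ksx},\qquad x:=y(t-D)/s-1,
\]
with respect to the law of $\Pi$. So the left side of \eqref{Eq_StepZ} is at most $\E(1-\varrho)_+$.

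Put $x_0:=(2^k/s)^{1/2}2^{-k(1-a)/3}$, which is at most $1/2$ for large $k$. The variables $\ell(s(1\pm x_0))+D$ have means $t\pm x_0st_{k-1}$ and variances at most $Cs2^{ka}$. By Chebyshev's inequality, $D\le t$ and $|x|\le x_0$ outside an event of probability $C2^{-k(1-a)/3}$. When these hold,
\[
1-\varrho\le-\log\varrho\le|n-q_ks|\,x_0+nx_0^2 .
\]
The right side has mean at most $x_0\sqrt{q_ks}+x_0^2q_ks\le C2^{-k(1-a)/3}$. This proves \eqref{Eq_StepZ}.

\textbf{(iii)} We construct L\'evy processes $L^{(k)}$, $k\ge k_0$, with mean $V_k$ and covariance $\Gamma_k$ at time one. Let $L^{(k_0)}$ be a Brownian motion with drift. Given $L^{(k-1)}$, form $M^{(k)}$ by adding an independent compound Poisson process in which pairs arrive with intensity $t_k^{-1}\Pr|_{I_k}$. A pair $(\tau,\Phi)$ causes the jump $\Phi-\tilde L_\tau$, where $\tilde L$ is a fresh copy of $L^{(k-1)}$.

Write $\Psi:=\Phi-\tau V_{k-1}$, so that $t_k(V_k-V_{k-1})=\E[\Psi;I_k]$. Then $M^{(k)}_1$ has mean $V_k$ and covariance $\Gamma^+$, where
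\[
\Gamma^\pm:=(1\pm\varepsilon_k)\Gamma_{k-1}+t_k^{-1}\E[\Psi^{\otimes2};I_k].
\]
Let $\mathsf b(\Gamma,\Gamma')$ be the least $L^2$-distance between random vectors with second moment matrices $\Gamma$ and $\Gamma'$. This is a metric. By \eqref{Eq_Bounds},
\[
\mathsf b(\Gamma^+,\Gamma^-)\le C\varepsilon_k(\tr\Gamma_{k-1})^{1/2}\le C2^{k(a+b-3/2)}.
\]
Next, $t_k\Gamma^-=\E[\Psi^{\otimes2};A_k]$. Put $z:=t_k^{-1}\E[\tau\Psi-\frac12\tau^2(V_k-V_{k-1});A_k]$. Expanding the squares gives
\[
t_k\Gamma_k+q_kz^{\otimes2}=\E[(\Psi-z1_{I_k})^{\otimes2};A_k].
\]
Since $|z|\le C2^{k(a+b-1)}$, we get $\mathsf b(\Gamma^-,\Gamma_k)\le C\sqrt{q_k}\,|z|\le C2^{k(a+b-3/2)}$. As $a+b<3/2$, these bounds show that $\mathsf b(\Gamma^+,\Gamma_k)\le C2^{-ck}$.

For positive definite matrices the distance $\mathsf b$ is attained by a linear map \cite{OP}. There is thus a matrix $G_k$ with $G_k\Gamma^+G_k^{\top}=\Gamma_k$ and
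\[
\tr\big((G_k-\mathrm{Id})\Gamma^+(G_k-\mathrm{Id})^\top\big)=\mathsf b(\Gamma^+,\Gamma_k)^2 .
\]
Set $L^{(k)}_t:=tV_k+G_k(M^{(k)}_t-tV_k)$. Then
\begin{equation}\label{Eq_Corr}
\|L^{(k)}_t-M^{(k)}_t\|_2\le C2^{-ck}\sqrt t .
\end{equation}
Also $\|G_k-\mathrm{Id}\|\le C2^{-ck}$, because $\Gamma^+\ge2\lambda\,\mathrm{Id}$. These constants do not depend on $k_0$. Fix $k_0$ so large that the Gaussian part of every $L^{(k)}_1$ has covariance at least $\lambda\,\mathrm{Id}$.

By \eqref{Eq_Corr} and $\sum q_k<\infty$, the $L^{(k)}_t$ converge a.s.\ for each $t$. The limit is a L\'evy process $L$, and $\mathcal N(0,\lambda\,\mathrm{Id})$ is a convolution factor of $L_1$. We have $\Pr[|L_1-L_1^{(k)}|>1]\le C2^{-ck}$ and $\|L^{(k)}_1\|_2\le C2^{kb}$, so $L_1$ has a finite moment of positive order.

\textbf{(iv)} The vector $M^{(k)}_t$ is distributed like $L^{(k-1)}_t-\tilde L_D+\Sigma$. Condition on $\Pi$. If $D\le t/3$, split $L^{(k-1)}_t$ at time $t-D$ and apply Lemma \ref{L_Absorb}. It shows that replacing $L^{(k-1)}_t-\tilde L_D$ by $L^{(k-1)}_{t-D}$ costs at most $C\sqrt{kD/t}$ in total variation. This bound is trivial if $D>t/3$. Since $\E D=\varepsilon_kt$, we obtain with \eqref{Eq_Corr}
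\[
\dd_{\sqrt m}\big(L^{(k)}_t,\ L^{(k-1)}_{t-D}+\Sigma\big)\le C2^{-ck}\qquad\text{for }t\le m .
\]
Compare this with \eqref{Eq_StepZ}. The numbers $e_k:=\sup_{t\le m}\dd_{\sqrt m}(Z^{(k)}_t,L^{(k)}_t)$ satisfy $e_k\le e_{k-1}+C2^{-ck}$. Letting $k\to\infty$ gives
\begin{equation}\label{Eq_Tele}
\sup_{t\le m}\dd_{\sqrt m}(Z_t,L_t)\le e_j+C2^{-cj}\qquad\text{for every }j\ge k_0 .
\end{equation}

\textbf{(v)} To bound $e_j$ we compare both processes with $\mathcal N(tV_j,t\Gamma_j)$. The fourth moments $\kappa_k$ of the L\'evy measures satisfy
\[
\E\big|L^{(k)}_\tau\big|^4\le C\big(\tau^4|V_k|^4+\tau^2(\tr\Gamma_k)^2+\tau\kappa_k\big).
\]
Hence $\kappa_k\le C\kappa_{k-1}+C2^{Kk}$, and so $\kappa_j\le C2^{Kj}$. By Lemma \ref{L_Lind}, $L^{(j)}_t$ is within $\dd_{\sqrt m}$-distance $C2^{Kj}m^{-1/6}$ of the Gaussian law.

For $Z^{(j)}$ use the Poisson clock, with the pairs from $A_j$. Let $Y_y$ be the sum of the $\Phi-\tau V_j$ up to clock time $y$. This is a centered compound Poisson process with covariance $yt_j\Gamma_j$. Let $y^*$ be the first clock time at which the total duration exceeds $t$. Then $Z^{(j)}_t=tV_j+Y_{y^*}+O(2^{Kj})$. Wald's identities give $\E|y^*-t/t_j|\le C2^{Kj}\sqrt m$, and therefore $\E|Y_{y^*}-Y_{t/t_j}|^2\le C2^{Kj}\sqrt m$. Applying Lemma \ref{L_Lind} to $Y_{t/t_j}$, we conclude that $e_j\le C2^{Kj}m^{-1/6}$. Now take $2^{Kj}\asymp m^{1/12}$ in \eqref{Eq_Tele}.
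\end{proof}

\section{Dyadic Coupling and Tightness}

\noindent\textbf{From marginals to cohomology.}
The following criterion does not involve any Markov structure.

\begin{proposition}[\textbf{Coupling criterion}]\label{P_Crit}
Let $\gamma,c>0$, and let $\rho_m$ be laws on $\R^d$ with
\begin{equation}\label{Eq_H1}
\dd_0(\delta_z*\rho_m,\rho_m)\le C|z|m^{-\gamma}\qquad\text{for }z\in\R^d .
\end{equation}
Let $\sX,\sX'$ be stationary sequences in $\R^d$ with finite moments of some positive order. Suppose that $S_m=\sum_{k=0}^{m-1}\sX_k$ satisfies
\begin{equation}\label{Eq_H2}
\E\,\dd_{m^\gamma}\big(\Law(S_m\,|\,\sX_k,\,k<0),\,\rho_m\big)\le Cm^{-c},
\end{equation}
and that the same holds for $\sX'$. Then $\sX$ and $\sX'$ are cohomologous.
\end{proposition}

\begin{proof}
\textbf{(i)} We keep $c$ fixed in this proof and may assume $c<\gamma$. Let $N$ be a power of two. For $0<t\le N$ let $\mathfrak m(t)$ be the largest power of two dividing $t$. Take $W_t$ uniform on $[0,\mathfrak m(t)^{\gamma-c/2}]^d$, independent of each other and of $\sX$, and $W_0:=0$. Put
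\[
Q_t:=\lfloor S_t+W_t\rfloor\in\Z^d,
\]
and define $Q'$ from $\sX'$ in the same way.

For a power of two $m\le N$ consider the increments $D_i:=Q_{im}-Q_{(i-1)m}$, $1\le i\le N/m$. Call $i$ \emph{regular} if $\mathfrak m(t)^{\gamma-c/2}\le m^{\gamma-c/4}$ at the nonzero endpoints $t$ of the $i$-th interval. At most $N/M$ points have $\mathfrak m(t)\ge M$. So the irregular indices form a fraction $O(m^{-c_1})$ for some $c_1>0$.

Let $i$ be regular and $t:=(i-1)m$. Condition on $(\sX_k)_{k<t}$ and $(W_k)_{k\le t}$. We have
\[
D_i=\big\lfloor(S_{t+m}-S_t)+W_{t+m}+(S_t-Q_t)\big\rfloor .
\]
The noise $W_{t+m}$ is uniform on a cube of side at least $m^{\gamma-c/2}$. By \eqref{Eq_H2}, replacing $S_{t+m}-S_t$ by an independent vector of law $\rho_m$ therefore costs $O(m^{-c/2})$ in expected total variation. By \eqref{Eq_H1} we can then drop the other two terms at a cost $O(m^{-c/4})$. Let $\bar\rho_m$ be the image of $\rho_m$ under $\lfloor\cdot\rfloor$. We have shown that there is $D_i^*$ of law $\bar\rho_m$, independent of $D_{<i}:=(D_j)_{j<i}$, with
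\begin{equation}\label{Eq_Dstar}
\Pr[D_i\ne D_i^*]\le Cm^{-c/4}.
\end{equation}

\textbf{(ii)} Every $\Z^d$-valued $D$ satisfies $H(D)\le C\,\E\log(2+|D|)$. If $M\ge m$ bounds $\mathfrak m$ at the nonzero endpoints of the $i$-th interval, the moment assumption gives $\E\log^2(2+|D_i|)\le C\log^2(2M)$. For regular $i$ and $B:=\{D_i\ne D_i^*\}$ it follows that
\[
I(D_i;D_{<i})\le H(D_i|D_i^*)\le H(1_B)+C\,\E[\log(2+|D_i|);B]\le Cm^{-c/8}\log(2m).
\]
The entropies of the irregular $D_i$ add up to at most $C\sum_M(N/M)\log(2M)$, where $M$ runs through the powers of two exceeding $m^{(\gamma-c/4)/(\gamma-c/2)}$. Altogether, for some $c_2>0$,
\begin{equation}\label{Eq_Total}
\sum_iH(D_i)-H(D_1,\dots,D_{N/m})=\sum_iI(D_i;D_{<i})\le C\,\frac Nm\,m^{-c_2}.
\end{equation}

For $m\le N/2$ form the pairs $P_i:=(D_{2i-1},D_{2i})$ and their sums $\Sigma_i$. Write $P$ and $\Sigma$ for the whole sequences. By the chain rule,
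\[
\sum_iI\big(P_i;(\Sigma,P_{<i})\,\big|\,\Sigma_i\big)=\Big(\sum_iH(P_i)-H(P)\Big)-\Big(\sum_iH(\Sigma_i)-H(\Sigma)\Big),
\]
which is at most the left side of \eqref{Eq_Total}. By Pinsker's inequality, $\Law(P_i|\Sigma,P_{<i})$ is within $Cm^{-c_2/2}$ of $\Law(P_i|\Sigma_i)$, in expected total variation and on average over $i$.

Let $\kappa_m(\,\cdot\,|z)$ be the conditional law of a pair with law $\bar\rho_m\otimes\bar\rho_m$ given that its sum is $z$, defined arbitrarily if $z$ has probability zero. If $2i-1$ and $2i$ are regular, then $P_i$ is within $Cm^{-c/4}$ of $\bar\rho_m\otimes\bar\rho_m$ by \eqref{Eq_Dstar}. Conditioning on the sum at most doubles this distance in expectation. Hence, for some $c_3>0$,
\begin{equation}\label{Eq_Mid}
\frac{2m}N\sum_i\E\,\dd_0\big(\Law(P_i\,|\,\Sigma,P_{<i}),\ \kappa_m(\,\cdot\,|\Sigma_i)\big)\le Cm^{-c_3}.
\end{equation}
The same holds for $Q'$, with the same kernel $\kappa_m$.

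\textbf{(iii)} Couple $Q_N$ and $Q'_N$ maximally. By \eqref{Eq_Dstar} with $m=N$, they agree with probability $1-O(N^{-c/4})$. Then, for $m=N/2,N/4,\dots,1$, generate the pairs $P_i$ and $P_i'$ from left to right. Each time use a maximal coupling of $\Law(P_i|\Sigma,P_{<i})$ and $\Law(P'_i|\Sigma',P'_{<i})$. Each process is drawn from its exact conditional law given its own history, so both have the correct distribution.

Call the $i$-th interval of length $2m$ \emph{defective} if $\Sigma_i=\Sigma_i'$ but $P_i\ne P_i'$. By \eqref{Eq_Mid}, the expected fraction of defective intervals of this length is $O(m^{-c_3})$. Let $t$ be uniform on $\{0,\dots,N-1\}$ and independent of the rest. Fix a power of two $m_0\le N$ and put $t_0:=m_0\lfloor t/m_0\rfloor$. If $Q_N=Q_N'$ and no dyadic interval of length at least $2m_0$ which contains $[t,t+1]$ is defective, then $Q_{t_0}=Q'_{t_0}$. Therefore
\[
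\Pr[Q_{t_0}\ne Q'_{t_0}]\le Cm_0^{-c_3}+CN^{-c/4}.
\]

\textbf{(iv)} Extend the coupling to $(\sX,W)$ and $(\sX',W')$. If $Q_{t_0}=Q'_{t_0}$, then
\[
|S_t-S_t'|\le|S_t-S_{t_0}|+|S'_t-S'_{t_0}|+|W_{t_0}|+|W'_{t_0}|+\sqrt d .
\]
For fixed $m_0$ the right side is tight as $N\to\infty$. Since $m_0$ is arbitrary, $S_t-S'_t$ is tight. So are the laws of the sequences $(\sX_{t+k},\sX'_{t+k},S_{t+k}-S'_{t+k})_{k\in\Z}$, with entries set to zero for $t+k\notin[0,N)$. Every limit point is stationary, has the required marginals, and satisfies \eqref{Eq_Coh}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T_Main}}]
Choose $a\in(1/r,1)$ and $b>\max(1/p,1/2)$ with $1<a+b<3/2$. If $b<1$, then $p>1$, and we may assume $\int f\,d\mu=0$. Indeed, for $p\le r$ subtracting a constant from $v$ preserves the hypotheses. Then $\E\Phi=0$ by \eqref{Eq_F} and \eqref{Eq_Kac}.

We work with the sequence $\sX$ of \eqref{Eq_Model}. The vectors $e$ for which $e\cdot h=0$ and $e\cdot\Phi/\tau$ is constant a.s.\ form a subspace. For such $e$, the sequence $e\cdot\sX$ has the same sums over the intervals as a constant sequence, so it is cohomologous to that constant. By projecting to the orthogonal complement, we may assume that the subspace is trivial.

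Proposition \ref{P_Levy} now applies to the pairs $(\tau_i,\Phi_i+\zeta_i)$ and gives a L\'evy process $L$. Let $\rho_m$ be the law of $L_m$. Its Gaussian factor ensures \eqref{Eq_H1} with $\gamma=1/2$, and the increments of $L$ trivially satisfy \eqref{Eq_H2}.

To check \eqref{Eq_H2} for $\sX$ it suffices, by convexity, to condition on $\mathcal F$. By \eqref{Eq_Ren} we may assume $\Lambda(w_0)\le m^\delta$ for a small $\delta>0$. Then \eqref{Eq_Model}, Lemma \ref{L_Memory} and Proposition \ref{P_Levy} show that $\Law(S_m|\mathcal F)$ is within $\dd_{\sqrt m}$-distance $Cm^{-c}$ of $\rho_{m-J}$. Since $J\le m^\delta$ and $L_1$ has a moment of positive order, $\rho_{m-J}$ is within $Cm^{-c}$ of $\rho_m$. Proposition \ref{P_Crit} completes the proof.
\end{proof}

\section{Proof of sharpness and of the stable case}

An integer-valued variable $Y$ satisfies $\E Y^2\ge\E Y$. The number of visits to a rare column of a tower fluctuates less than this allows, because each visit takes time. We show that the discrepancy cannot be hidden if the column carries a large enough value.

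Fix a small absolute constant $\delta<1/20$. Let $\mathcal C(M)$ be the set of laws of real ergodic stationary sequences $\sX$ which satisfy \eqref{Eq_Coh} with $\sY$ iid and $\Pr[|\sU_0|>M]\le\delta$.

\begin{lemma}[\textbf{Closedness}]\label{L_Closed}
An ergodic weak limit of laws in $\mathcal C(M)$ belongs to $\mathcal C(M)$.
\end{lemma}

\begin{proof}
Pass to a limit $(\sX,\sY,\sU)$ in which $\sY$ and $\sU$ take values in the one-point compactification of $\R$. Then $\sY$ is iid and $\Pr[|\sU_0|>M]\le\delta$. For each $k$, either \eqref{Eq_Coh} holds with finite terms, or at least two of $\sY_k,\sU_k,\sU_{k+1}$ are infinite.

Suppose that $s:=\Pr[\sY_0=\infty]>0$, and let $n:=\lfloor1/s\rfloor$. With probability at least $1/(2e)>2\delta$, exactly one of $\sY_0,\dots,\sY_{n-1}$ is infinite. This forces $\sU_0$ or $\sU_n$ to be infinite, a contradiction. So $\sY$ is finite and the event $\{\sU_0\ne\infty\}$ is shift invariant. Conditioning on it preserves the ergodic laws of $\sX$ and $\sY$, and does not increase $\Pr[|\sU_0|>M]$.
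\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T_Sharp}}]
\textbf{(i)} Choose $0\le a<1/r$ (or $a=0$ if $r=\infty$) and $b<1/p$ with $a+b>3/2$. Take $a=b$ if $p=r$. We shall select a rapidly decreasing sequence $1=q_0>q_1>\cdots$. The base is the Bernoulli shift with weights proportional to the $q_j$. Column $j$ has height $\ell_j$, and on it $v:=\Phi_j/\ell_j$. Here $\ell_0:=1$, $\Phi_0:=0$, and for $j\ge1$
\[
\ell_j:=\lceil2q_j^{-a}\rceil,\quad x_j:=q_j^{-b},\quad\Phi_j:=x_j+V_{j-1}\ell_j,\qquad\text{where }V_j:=\frac{\sum_{i\le j}q_i\Phi_i}{\sum_{i\le j}q_i\ell_i}.
\]
Rapid decrease gives $\varphi\in L^r$. If $b\ge1$ it gives $\Phi_j=O(x_j)$, so that $f\in L^p$. If $b<1$, then $V_j$ converges, with $0\le V_\infty-V_{j-1}\le2q_jx_j$. The centered observable $v-V_\infty$ then has column sums $O(x_j)$. Its induced version lies in $L^p$, and it is bounded if $a=b$. Additive constants do not matter, so it remains to treat $v$.

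Let $\sX^{(j)}$ be the stationary sequence obtained from columns $0,\dots,j$ alone. We show below that, given $q_0,\dots,q_{j-1}$,
\begin{equation}\label{Eq_NotIn}
\sX^{(j)}\notin\mathcal C(j)\qquad\text{if $q_j$ is small enough.}
\end{equation}
By Lemma \ref{L_Closed}, some weak neighbourhood of the law of $\sX^{(j)}$ then misses $\mathcal C(j)$. The law generated by $v$ lies in this neighbourhood once $\sum_{i>j}q_i\ell_i$ is small. We can arrange this for all $j$ inductively, and then $v$ is not cohomologous to an iid sequence.

\textbf{(ii)} Fix $j$. Write $x:=x_j$, $\ell:=\ell_j$, $\lambda:=q_j/\sum_{i\le j}q_i\ell_i$ and $\varepsilon:=\lambda\ell$. As $q_j\to0$,
\begin{equation}\label{Eq_Large}
\varepsilon\to0\qquad\text{and}\qquad x^2\lambda\varepsilon^2\asymp q_j^{3-2a-2b}\to\infty .
\end{equation}
Put $\hat\sX:=(\sX^{(j)}-V_{j-1})/x$. Its sum over column $j$ is $1$. Its sums over the other columns are $O(1/x)$ and have weighted mean zero. So $\hat\sX$ has mean $\lambda$. It is a function of a finite mixing Markov chain and satisfies the central limit theorem. If $\tau\le\ell$ and $\hat\Phi$ are the height and the sum of a random column, the limiting variance is
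\[
\sigma^2=\frac{\E(\hat\Phi-\lambda\tau)^2}{\E\tau}=\lambda-2\lambda^2\ell+\lambda^2\frac{\E\tau^2}{\E\tau}+O\Big(\frac\lambda x+\frac1{x^2}\Big)\le\lambda-\lambda\varepsilon+o(\lambda\varepsilon),
\]
by \eqref{Eq_Large}.

Suppose that $\sX^{(j)}\in\mathcal C(j)$, and put $Y:=(\sY_0-V_{j-1})/x$. Sums of independent copies of $Y$ satisfy the same central limit theorem. By its classical converse, $Y$ has mean $\lambda$ and variance $\sigma^2$. Since $\lambda\le\varepsilon/2$,
\begin{equation}\label{Eq_Deficit}
\E[Y^2-Y]\le-\tfrac12\lambda\varepsilon+o(\lambda\varepsilon).
\end{equation}

\textbf{(iii)} Let $n\le n_*:=\lceil1/(\lambda\varepsilon^2)\rceil$. With probability at least $1-2\varepsilon$, neither time $0$ nor time $n$ falls in column $j$. In that case $\sum_{k<n}\hat\sX_k$ is an integer plus the contribution of the other columns. Up to $O(1/x)$, this contribution is a stopped martingale with at most $n$ steps. Its $L^2$-norm is therefore $O(\sqrt{n_*}/x)$, which is $o(1)$ by \eqref{Eq_Large}. Also $|\sU_n-\sU_0|/x\le2j/x=o(1)$ with probability at least $1-2\delta$.

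Hence $\phi:=\E e^{2\pi iY}$ satisfies $|\phi^n-1|\le5\delta$ for all $n\le n_*$, once $q_j$ is small. Taking logarithms gives $|\phi-1|\le C\delta\lambda\varepsilon^2$ with an absolute constant $C$.

Write $Y=K+D$, with $K$ the nearest integer. The real and imaginary parts of $\phi$ show that $\E D^2+|\E D|\le C\delta\lambda\varepsilon^2$. Now $Y^2-Y=(K^2-K)+2YD-D^2-D$, where $K^2\ge K$. Since $\E Y^2\le\lambda$, the Cauchy-Schwarz inequality yields
\[
\E[Y^2-Y]\ge-C\sqrt\delta\,\lambda\varepsilon .
\]
For small $\delta$ this contradicts \eqref{Eq_Deficit}, which proves \eqref{Eq_NotIn}.

\textbf{(iv)} If $p<2/3$ we can take $r=\infty$, so that $\ell_j=2$ for $j\ge1$. Move each column sum to the bottom level, which changes $v$ by a coboundary. The resulting sequence is the function $j\mapsto\Phi_j$ of the Markov chain which steps from $0$ to $j\ge0$ with probability proportional to $q_j$, and from each $j\ge1$ to $0$. This chain defines a mixing Gibbs-Markov system.
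\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T_Stable}}]
Write $U_m\approx U'_m$ if $\dd_{m^{1/\alpha}}(U_m,U_m')=O(m^{-c})$ for some $c>0$. We have $\mu(|f|>y)=y^{-\alpha+o(1)}$, and $\Phi\in L^s$ for every $s<\alpha$.

\textbf{(i)} Let $n:=\lfloor m/\bar\tau\rfloor$. By \eqref{Eq_Ren}, $|N(m-J)-n|\le m^{1-c}$ outside an event of probability $O(m^{-c})$. The largest partial sum of $k$ consecutive $\Phi_i$ has $s$-th moment $O(k)$ for $s<\alpha$ close to $\alpha$. This follows from subadditivity if $\alpha\le1$, and from \cite{BE} and Doob's inequality if $\alpha>1$ and $f$ is centered. In the remaining case $\varphi\equiv1$, the variable $\tau$ has all moments. The window for $N(m-J)$ then shrinks to $m^{1/2+\delta}$ for any $\delta>0$, and the drift across it is negligible.

The sum of the $h_i$ is $O(\sqrt m)$ in $L^2$, and $F-\Phi$ is bounded and centered. Thus \eqref{Eq_Model} gives
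\[
\E\,\dd_{m^{1/\alpha}}\big(\Law(S_m|\mathcal F),\ F_1+\dots+F_n\big)\le Cm^{-c},
\]
where the $F_i$ are independent copies of $F$.

\textbf{(ii)} Let $y:=m^{1/\alpha-\delta}$ with $\delta>0$ small. Let $R_m$ be the sum of the constant $(m/\bar\varphi)\int_{|f|\le y}f\,d\mu$ and a compound Poisson vector with intensity $(m/\bar\varphi)Q|_{\{|z|>y\}}$. We claim that $F_1+\dots+F_n\approx R_m$.

Split $F=F^\le+F^>$ according to whether $|f|\circ T^k\le y$ or not. By \eqref{Eq_Kac}, $n\E F^\le$ equals the above constant up to $O(y)$. By \eqref{Eq_Holder},
\[
n\,\E|F^\le|^2\le my^{2-\alpha+o(1)}\le m^{2/\alpha-c}.
\]

Let $K$ be the number of $k<|w_1|$ with $|f|(T^kx)>y$. The union of those $Z\in\xi$ on which $\sup|f|>y$ is contained in $\{|f|>y/2\}\cup\{\vartheta_f>y/2\}$, whose measure is polynomially small. So \eqref{Eq_Dist} gives
\[
\mu\big(|f|>y,\ |f|\circ T^k>y\big)\le Cy^{-\alpha-2c_0}\qquad\text{for }k\ge1,
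\]
with $c_0>0$ independent of $\delta$. As $|w_1|$ has all moments, $\E[K;K\ge2]\le Cy^{-\alpha-c_0}$. By \eqref{Eq_Kac}, the law of $F^>$ on $\R^d\setminus\{0\}$ is therefore within $Cy^{-\alpha-c_0}$ of $\E|w_1|\,Q|_{\{|z|>y\}}$ in variation. Poisson approximation now replaces $\sum_{i\le n}F_i^>$ by the compound Poisson part of $R_m$, with total variation error
\[
O\big(my^{-2\alpha+o(1)}+my^{-\alpha-c_0}+y^{-\alpha+o(1)}\big)=O(m^{-c}).
\]
This proves the claim.

The same truncation shows that $R_m\approx L_m$, where $L$ is the compound Poisson process with intensity $Q/\bar\varphi$. It also shows that $R_m\approx Q^{*\lfloor m/\bar\varphi\rfloor}$. Under the condition in c), moreover, $Q^{*\lfloor m/\bar\varphi\rfloor}\approx\mathsf S_{m/\bar\varphi}$. Indeed, for $s$ slightly above $\alpha$, a sum of $k$ independent copies of $f-\mathsf S_1$ has $s$-th moment $O(k)$.

\textbf{(iii)} It remains to find laws satisfying \eqref{Eq_H1}. Let $y':=m^{1/\alpha-\delta'}$, and consider the part of $L_m$ formed by the jumps of size at most $y'$. By multivariate regular variation and fullness, its covariance is at least $y'^2m^{\alpha\delta'-o(1)}\mathrm{Id}$. The third moment of its L\'evy measure is $y'^3m^{\alpha\delta'+o(1)}$. Replace this part by a Gaussian vector with the same mean and covariance, and call the resulting law $\rho_m$.

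Define $\gamma<1/\alpha$ by $m^\gamma=y'm^{2\alpha\delta'/5}$. Then \eqref{Eq_H1} holds, and $\dd_{m^\gamma}(L_m,\rho_m)\le m^{-\alpha\delta'/15+o(1)}$ by Lemma \ref{L_Lind}. Since $\dd_{m^\gamma}\le m^{\delta'}\dd_{m^{1/\alpha}}$, steps (i) and (ii) give \eqref{Eq_H2} for $\sX$ and for each of the three iid sequences, once $\delta'$ is small. Proposition \ref{P_Crit} applies.
\end{proof}

\section{Two applications}

\noindent\textbf{Superdiffusion for intermittent maps and the Lorentz gas.}
For $\alpha\in(1,2)$ let $T_\alpha$ be the Liverani-Saussol-Vaienti map, given by $x\mapsto x(1+(2x)^{1/\alpha})$ on $[0,\frac12]$ and $x\mapsto2x-1$ on $(\frac12,1]$, with its absolutely continuous invariant probability.

\begin{theorem}[\textbf{Deterministic superdiffusion is a random walk}]
\textbf{a)} Every centered H\"older function $v:[0,1]\to\R$ with $v(0)\ne0$ is cohomologous, under $T_\alpha$, to an iid sequence of $\alpha$-stable variables.

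\textbf{b)} The cell-change function of the collision map of a planar periodic Lorentz gas with infinite horizon is cohomologous to an iid sequence in $\R^2$.
\end{theorem}

\begin{proof}
\textbf{a)} The map is a tower over its first return map to $(\frac12,1]$, which is Gibbs-Markov with full branches. The standard estimates for the preimages of $\frac12$ near the neutral point (see \cite{G1}, \cite{MZ}) give
\[
\mu(\varphi>n)=cn^{-\alpha}+O(n^{-\beta}),\qquad f=v(0)\varphi+O(\varphi^{1-\delta}),\qquad\vartheta_f\le C\varphi,
\]
for some $\beta>\alpha$ and $\delta>0$. By Remark \ref{R_Tails}, Theorem \ref{T_Stable} c) applies.

\textbf{b)} The collision map has a Young tower with exponential tails \cite{Ch}. The cell-change function is integrable and constant on the elements of the tower partition, so it is defined on the expanding quotient tower \cite{SV}. There $f\in L^1$ and $\vartheta_f=0$. Apply Theorem \ref{T_Main} with $p=1$ and $r=3$.
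\end{proof}

\noindent\textbf{Excursions to two indifferent fixed points.}
Consider an interval map with two full branches and indifferent fixed points at $0$ and $1$, as in \cite[Proposition 6.1]{KPZ}. Its first return map $T_Y$ to the central interval $Y$ is Gibbs-Markov with full branches. Let $\varphi^{(j)}$ record the duration of an excursion from $Y$ if it goes to the fixed point $j$, and be zero otherwise. The two functions are constant on cylinders. By that proposition, their tails are asymptotically proportional and regularly varying with some index $-\alpha$.

\begin{theorem}[\textbf{Excursion processes are independent up to a coboundary}]
If $\alpha\in(0,2)$, then on an extension of $T_Y$,
\[
\sum_{k<n}\varphi^{(j)}\circ T_Y^k=L^{(j)}_n+u^{(j)}\circ T_Y^n-u^{(j)}\qquad\text{for }n\ge0,\ j\in\{0,1\},
\]
where $L^{(0)}$ and $L^{(1)}$ are independent compound Poisson processes. The L\'evy measure of $L^{(j)}$ is the law of $\varphi^{(j)}$ restricted to $(0,\infty)$.
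\end{theorem}

\begin{proof}
The law $Q$ of $f:=(\varphi^{(0)},\varphi^{(1)})$ is carried by the two coordinate axes. By the tail asymptotics it lies in the domain of attraction of a full $\alpha$-stable law. Theorem \ref{T_Stable} a), with a tower of height one, shows that $f$ is cohomologous to the increments of the compound Poisson process with intensity $Q$. Its jumps along the two axes form independent Poisson processes.
\end{proof}

\end{document}
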